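\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Transitivity and the Mazur--Ulam property]{An elementary proof of the strengthened Kadison transitivity theorem for JB$^*$-algebras, with an application to the Mazur--Ulam property}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Peralta and \v{S}varc proved that each minimal tripotent $e$ in the bidual of a unital JB$^*$-algebra $\A$ lies below a unitary $\exp(ih)$ with $h=h^*\in\A$. We derive this theorem from one identity: $e^*$ differs from a scalar by an element orthogonal to $e$. The proof assumes no earlier transitivity theorem and no theory of finite tripotents. It does not need a unit in $\A$, and in the unital case it gives the least possible value of $\|h\|$. The same construction leads to a short proof of their main application, the Mazur--Ulam property of unital JB$^*$-algebras, which uses no theorem of Russo--Dye or Mankiewicz type and is independent of the recent general solution of Tingley's problem.
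\end{abstract}

\maketitle

\section{Introduction}

By \emph{Kadison's transitivity theorem} \cite{Kad}, a C$^*$-algebra acting irreducibly on a Hilbert space can reproduce the action of any operator on a given finite set of vectors. A self-adjoint operator can be matched by a self-adjoint element, and a unitary operator by an exponential $\exp(ih)$. It follows that every minimal partial isometry in the bidual of a unital C$^*$-algebra is part of a unitary of the algebra itself \cite[Lemma 14]{MO}. Jordan versions of Kadison's theorem were found by J. Hamhalter \cite[Proposition 2.3]{Ham} and, for JB$^*$-triples, by L.J. Bunce, F.J. Fern\'andez-Polo, J. Mart\'inez Moreno and A.M. Peralta \cite[Theorem 3.3]{BFMP}.\smallskip

The statement about unitaries was carried over to JB$^*$-algebras by A.M. Peralta and R. \v{S}varc \cite[Theorem 5.4]{PS}: if $e$ is a minimal tripotent in the bidual of a unital JB$^*$-algebra $\A$, then $e\le\exp(ih)$ for some self-adjoint $h\in\A$. They describe the JB$^*$-algebra generated by $e$ and enlarge $e$ to a unitary of that algebra through the theory of finite tripotents \cite{HKP}. They then diagonalise this unitary in the socle of $\A^{**}$ and apply the Jordan transitivity theorems just mentioned.\smallskip

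Our first aim is to prove this theorem directly (Theorem~\ref{t:main}). If $\varphi_e$ is the functional supported by $e$, then
\[
e^*-\varphi_e(\one)\one\ \text{ is orthogonal to }\ e .
\]
Thus, modulo elements orthogonal to $e$, the tripotent $e$ is an affine function of an explicit self-adjoint element of $\A^{**}$. This single element has to be lifted to $\A$, with no condition on norm or positivity, and the open mapping theorem suffices for that.\smallskip

A Banach space has the \emph{Mazur--Ulam property} if each isometry of its unit sphere onto the unit sphere of a Banach space is the restriction of a surjective real linear isometry. M. Mori and N. Ozawa \cite{MO} proved this for unital C$^*$-algebras, and Peralta and \v{S}varc \cite[Theorem 6.5]{PS} for unital JB$^*$-algebras. Most of the work in both papers goes into showing that the isometry is affine on faces, by means of the strong Mankiewicz property and theorems of Russo--Dye type. For algebras of finite rank, \cite{PS} also relies on \cite{BCFP,KP}. A recent preprint of OpenAI \cite{OAI} solves Tingley's problem by proving the property for all Banach spaces. It passes to an ultrapower, constructs an invariant convex set for a condensing map, applies Darbo's fixed point theorem, and rules out the resulting pair of chords by a case analysis.\smallskip

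Our second aim is a proof for unital JB$^*$-algebras which needs none of these tools (Theorem~\ref{t:mup}). The construction behind Theorem~\ref{t:main} joins any unitary to any maximal face by a segment in the sphere, unless $\A=\CC$. One derivative along this segment shows that the isometry agrees on the unitaries with a linear isometry. A short rigidity lemma, adapted from K.A. Kurik \cite{Kur}, extends the agreement to the whole sphere. The plan of comparing supporting functionals, first at the unitaries, is due to Mori and Ozawa \cite[Section 3]{MO}; see also \cite[Lemma 2.1]{FW}. The Russo--Dye theorem for faces obtained in \cite{PS} is neither used nor reproved here.

\subsection{Background on JB$^*$-algebras and Peirce decompositions}\ \smallskip

We write $\B_X$ and $S_X$ for the closed unit ball and the unit sphere of a Banach space $X$, and $\TT$ for the unit circle. Throughout, $\A$ is a JB$^*$-algebra and $\M=\A^{**}$, a JBW$^*$-algebra with unit $\one$. Functionals on $\A$ are identified with normal functionals on $\M$. We put
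\[
L(x,y)z=\{x,y,z\}=(x\circ y^*)\circ z+(z\circ y^*)\circ x-(x\circ z)\circ y^*
\]
and $U_x(y)=\{x,y^*,x\}=2x\circ(x\circ y)-x^2\circ y$. Besides the functional calculus of a self-adjoint element, we use the following textbook facts.
\begin{itemize}
\item The fundamental formula $U_{U_x(y)}=U_xU_yU_x$ \cite[\S 2.4]{HOS}.
\item The Shirshov--Cohn theorem: the JB-algebra generated by two self-adjoint elements is isometrically a Jordan algebra of self-adjoint Hilbert space operators \cite[7.2.5]{HOS}.
\item Kaplansky's density theorem: the unit ball of a weak$^*$ dense JB-subalgebra of a JBW-algebra is strongly dense in the unit ball of the latter \cite[\S 4.5]{HOS}. The strong topology is given by the seminorms $y\mapsto\rho(y^2)^{1/2}$, where $\rho$ is a normal state.
\item If $\A$ is unital and $u\in\A$ is unitary, the product $\{x,u,y\}$ and the involution $\{u,x,u\}$ make $\A$ a JB$^*$-algebra with unit $u$, the \emph{$u$-isotope}. The norm and the triple product are unchanged \cite[Lemma 4.2.41]{CR}.
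\end{itemize}

A \emph{tripotent} is an element $e\in\M$ with $\{e,e,e\}=e$. It splits $\M$ into the weak$^*$ closed spaces $\M_j(e)=\ker\big(L(e,e)-\frac j2\big)$, $j=0,1,2$, with projections $P_j(e)$. The Peirce rules say that $\{\M_i(e),\M_j(e),\M_k(e)\}\subseteq\M_{i-j+k}(e)$, read as $\{0\}$ for indices other than $0,1,2$, and that
\[
L(x,y)=L(y,x)=0\qquad(x\in\M_2(e),\ y\in\M_0(e)).
\]
The elements of $\M_0(e)$ are called \emph{orthogonal} to $e$. For a tripotent $u$, the relation $e\le u$ means that $u\in e+\M_0(e)$. A tripotent below a unitary $u$ is a projection in the $u$-isotope. For a projection $p$ we have $L(p,p)y=p\circ y$ and $P_2(p)=U_p$. A non-zero tripotent $e$ is \emph{minimal} if $\M_2(e)=\CC e$.

We need four basic results of Y. Friedman and B. Russo \cite[Corollary 1.2, Lemmas 1.3 and 1.6, Propositions 1 and 4]{FR} about a tripotent $e\in\M$.
\begin{enumerate}
\item[(P1)] The $P_j(e)$ are contractive, and $\|x+y\|=\max\{\|x\|,\|y\|\}$ for $x\in\M_2(e)$ and $y\in\M_0(e)$.
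\item[(P2)] If $\omega\in\M^*$ and $\|\omega\|=\omega(e)=1$, then $\omega=\omega P_2(e)$.
\item[(P3)] If $\|y\|\le1$ and $P_2(e)y=e$, then $y\in e+\M_0(e)$.
\item[(P4)] If $e$ is minimal, then $P_2(e)y=\varphi_e(y)e$ for an extreme point $\varphi_e$ of $\B_{\A^*}$. Every extreme point of $\B_{\A^*}$ arises in this way.
\end{enumerate}
For a minimal tripotent $e\in\M$ we set $F_e=\{x\in\B_\A:\varphi_e(x)=1\}$. By (P4) and the Krein--Milman theorem, these convex sets cover $S_\A$.

\section{Minimal tripotents in the bidual lie below exponential unitaries}

In this section we prove the transitivity theorem. The algebra $\A$ need not be unital unless we say so. The first lemma is the only analytic ingredient. It is a weak form of the transitivity theorems in \cite{Ham,BFMP}, and its proof is Kadison's successive approximation.

\begin{lemma}\label{l:lift}
Let $p\in\M$ be a finite sum of mutually orthogonal minimal projections. Then $\M_{sa}=\A_{sa}+\M_0(p)_{sa}$, and $\A_{sa}\cap\M_0(p)$ is strongly dense in $\M_0(p)_{sa}$.
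\end{lemma}

\begin{proof}
Let $q$ be a minimal projection and $y\in\M_{sa}$. Representing $q$ and $y$ as operators, we get
\[
\|q\circ y\|^2\le\|yq\|^2=\|U_q(y^2)\|=\varphi_q(y^2).
\]
Hence the map $\Lambda y=p\circ y$ on $\M_{sa}$ is continuous from the strong topology to the norm topology. As $\Lambda=P_2(p)+\frac12P_1(p)$, its kernel is $\M_0(p)_{sa}$ and its range $R$ is norm closed. By Kaplansky's theorem $\Lambda(\B_{\A_{sa}})$ is norm dense in $\Lambda(\B_{\M_{sa}})$, which is a neighbourhood of $0$ in $R$. The iteration in the proof of the open mapping theorem now shows that $\Lambda$ maps $\A_{sa}$ openly onto $R$. This gives the first assertion.

Given $y\in\M_0(p)_{sa}$, take a net $(a_i)$ in $\A_{sa}$ tending strongly to $y$. Then $\|\Lambda a_i\|\to0$, so there are $a_i'\in\A_{sa}$ with $\Lambda a_i'=\Lambda a_i$ and $\|a_i'\|\to0$. The elements $a_i-a_i'$ of $\A_{sa}\cap\M_0(p)$ tend strongly to $y$.
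\end{proof}

We turn to the algebraic ingredient. The formulas for $e^2$ and $\{e,e,e^*\}$ in the proof of $(a)$ also occur in \cite[Proposition 5.1 and Remark 5.2]{PS}, where they serve to describe the algebra generated by $e$. Here we read them as an orthogonality relation.

\begin{lemma}\label{l:key}
Let $e\in\M$ be a minimal tripotent and $\lambda=\varphi_e(\one)$. Then:
\begin{enumerate}
\item[$(a)$] $e^*-\lambda\one\in\M_0(e)$;
\item[$(b)$] $\M_0(p)\subseteq\M_0(e)$ for a sum $p$ of at most two orthogonal minimal projections.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ By the Peirce rules, $e^2=\{e,\one,e\}=\{e,\lambda e,e\}=\overline\lambda e$. Therefore
\[
\{e,e,e^*\}=(e^*)^2\circ e=\lambda\,e\circ e^*=\{e,e,\lambda\one\}.
\]

$(b)$ After multiplying $e$ by a unimodular scalar, we may assume that $0\le\lambda\le1$. If $\lambda=1$, then $e\le\one$ by (P3), and we take $p=e$. Let $\lambda<1$ and put $c=e+e^*-\lambda\one$. This element is self-adjoint, and $c\in e+\M_0(e)$ by $(a)$. Hence $L(e,c)=L(c,e)=L(e,e)$, and so
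\[
c^2\circ e=\{e,c,c\}=e,\qquad c\circ e=\{e,c,\one\}=e\circ e^*,\qquad U_c(e^*)=\{c,e,c\}=e.
\]
Adding the first identity to its adjoint gives $(c^2-\one)\circ(c+\lambda\one)=0$. Thus the spectrum of $c$ lies in $\{1,-1,-\lambda\}$. Let $p_\pm$ be the spectral projections of $c$ at $\pm1$, and let $p=p_++p_-$. Since $\one-c^2=(1-\lambda^2)(\one-p)$, the first identity says that $p\circ e=e$. So $e\in\M_2(p)$, and the Peirce rules give $\M_0(p)\subseteq\M_0(e)$.

The other two identities show that $c\circ e=c\circ e^*$ and $U_c(e)=e^*$. Consequently
\[
U_{\one\pm c}(e)=e\pm2c\circ e+e^*=(\one\pm c)\circ(c+\lambda\one)=2(\lambda\pm1)p_\pm .
\]
The operator $U_e$ has rank one, so $U_{p_\pm}$ has rank at most one by the fundamental formula. Each of $p_+$ and $p_-$ is therefore minimal or zero.
\end{proof}

For example, let $e$ be the rank one partial isometry on a Hilbert space which sends $\xi$ to $\eta$, where $\xi,\eta$ are unit vectors with $\langle\xi,\eta\rangle\ge0$. Then $c$ acts on their span as the reflection interchanging $\xi$ and $\eta$.

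\begin{proposition}\label{p:chord}
Let $e\in\M$ be a minimal tripotent and $\lambda=\varphi_e(\one)$. Let $\alpha\ne\beta$ be points of $\TT$ such that $\overline\lambda$ lies on the segment $[\alpha,\beta]$. Then there is $b\in\A_{sa}$ such that $\varphi_e(f(b))=1$ for every continuous $f\colon\RR\to\CC$ with $f(0)=\alpha$ and $f(1)=\beta$.
\end{proposition}

\begin{proof}
Put $\ell(t)=\alpha+(\beta-\alpha)t$ and write $\overline\lambda=\ell(t_0)$ with $t_0\in[0,1]$. Let
\[
y=\frac{e-\overline\lambda\one}{\beta-\alpha},\qquad k=t_0\one+y+y^*\in\M_{sa}.
\]
Then $\ell(k)=e+(\beta-\alpha)y^*$, and $y^*\in\M_0(e)$ by Lemma~\ref{l:key}$(a)$. Lemmas~\ref{l:lift} and~\ref{l:key}$(b)$ provide $b\in\A_{sa}$ with $b-k\in\M_0(e)$. Thus $\ell(b)\in e+\M_0(e)$, and for every continuous $f$ the Peirce rules give
\[
\varphi_e\big((|\ell|^2f)(b)\big)=\varphi_e\{\ell(b),\ell(b),f(b)\}=\varphi_e(f(b)).
\]
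So the measure on the spectrum of $b$ which represents $f\mapsto\varphi_e(f(b))$ is concentrated on $\{t\in\RR:|\ell(t)|=1\}=\{0,1\}$. If $f$ agrees with $\ell$ at $0$ and $1$, then $\varphi_e(f(b))=\varphi_e(\ell(b))=1$.
\end{proof}

The transitivity theorem follows at once.

\begin{theorem}\label{t:main}
For every JB$^*$-algebra $\A$ and every minimal tripotent $e\in\A^{**}$ there is a self-adjoint $h\in\A$ with $e\le\exp(ih)$. If $\A$ is unital, $e$ therefore lies below a unitary in the connected component of $\one$ in the set of unitaries of $\A$.
\end{theorem}

\begin{proof}
Every point of the closed unit disc lies on a chord $[1,\beta]$ with $\beta=\exp(i\theta)\ne1$, $\theta\in\RR$. Apply Proposition~\ref{p:chord} to such a chord through $\overline{\varphi_e(\one)}$, with $\alpha=1$ and $f(t)=\exp(i\theta t)$. For $h=\theta b$ we obtain $\varphi_e(\exp(ih))=1$, so $e\le\exp(ih)$ by (P3). The unitaries $\exp(ith)$, $0\le t\le1$, join $\one$ to $\exp(ih)$.
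\end{proof}

\begin{remark}
If $\A$ is unital, the least possible value of $\|h\|$ is $\tau=\arccos\re\varphi_e(\one)$. For $\tau\in\{0,\pi\}$ take $h=\tau\one$. Otherwise use the chord from $\alpha=\exp(-i\tau)$ to $\beta=\exp(i\tau)$ and take $h=\eta(b)$, where $\eta\colon\RR\to[-\tau,\tau]$ is continuous, $\eta(0)=-\tau$ and $\eta(1)=\tau$. Conversely, suppose that $e\le\exp(ih)$ and $\|h\|\le\pi$. Then $y\mapsto\varphi_e(\exp(ih)\circ y)$ is a state on the commutative C$^*$-algebra generated by $\one$ and $h$. Evaluating it at $\exp(-ih)$ gives $\cos\tau\ge\cos\|h\|$.
\end{remark}

We close the section with two facts about the sets $F_e$. Both are known for JB$^*$-triples (\cite[Corollary 3.5]{BFMP}, \cite[Theorem 3.6]{BCFP}), but here they follow quickly from what has been proved.

\begin{corollary}\label{c:face}
Let $\A$ be unital and let $e\in\M$ be a minimal tripotent. Then $e$ is in the weak$^*$ closure of $F_e$, and $F_e$ is a maximal convex subset of $S_\A$.
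\end{corollary}

\begin{proof}
By Theorem~\ref{t:main} we may pass to an isotope in which $e$ is a projection. By Lemma~\ref{l:lift} and Kaplansky's theorem, $\one-e$ is the strong limit of a net $(a_i)$ in the unit ball of the JB-algebra $\A_{sa}\cap\M_0(e)$. The elements $\one-a_i^2$ belong to $F_e$ and tend weak$^*$ to $e$.

Let $C$ be convex with $F_e\subseteq C\subseteq S_\A$. Separating $C$ from the open unit ball, we find $\omega\in S_{\A^*}$ equal to $1$ on $C$. Then $\omega(e)=1$, so $\omega=\varphi_e$ by (P2), and $C=F_e$.
\end{proof}

\section{Two lemmata on the unit sphere of a Banach space}

In this section $X$ and $Y$ are real Banach spaces. Recall that unit vectors $x,y$ satisfy $\|x+y\|=2$ precisely when the segment $[x,y]$ lies in the sphere. Hence every maximal convex subset $C$ of $S_X$ satisfies
\begin{equation}\label{e:max}
C=\{y\in S_X:\|x+y\|=2\text{ for all }x\in C\}.
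\end{equation}
The first lemma is known (\cite[Lemma 5.1]{CD}, \cite[Lemma 3.5]{Tan}, \cite[Proposition 2.3]{Mori}). We include a proof for completeness.

\begin{lemma}\label{l:faces}
Let $\Delta\colon S_X\to S_Y$ be a surjective isometry and $C$ a maximal convex subset of $S_X$. Then $\Delta(C)$ is a maximal convex subset of $S_Y$, and $\Delta(-C)=-\Delta(C)$.
\end{lemma}

\begin{proof}
Let $m$ be the mean of $x_1,\dots,x_n\in C$, and let $G$ be a maximal convex subset of $S_Y$ containing $\Delta(m)$. For $y\in G$, the point $\Delta^{-1}(-y)$ is at distance $2$ from $m$, hence from each $x_j$. So $\|\Delta(x_j)+y\|=2$, and $\Delta(x_j)\in G$ by \eqref{e:max}. Thus the convex hull of $\Delta(C)$ lies in $S_Y$, and hence in a maximal convex subset $D$ of $S_Y$. By symmetry the convex hull of $\Delta^{-1}(D)\supseteq C$ lies in $S_X$, so $\Delta^{-1}(D)=C$. Finally, by \eqref{e:max}, $-C$ consists of the unit vectors at distance $2$ from every point of $C$, and the same holds for $-D$ and $D$.
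\end{proof}

The second lemma is a version for spheres of a result of Kurik on self-maps of the ball \cite[Lemma 2]{Kur}. The idea of using the surjectivity of an averaged map is taken from there. The final estimate is the classical one for averaged iterations (cf.\ \cite{Ish,EO}).

\begin{lemma}\label{l:rigid}
Let $g\colon S_X\to S_X$ be $1$-Lipschitz, with $\|x+g(x)\|=2$ for all $x\in S_X$. Then $g$ is the identity.
\end{lemma}

\begin{proof}
The positively homogeneous extension of $g$ to $X$ is $3$-Lipschitz. By the contraction principle, the map $P(x)=\frac45x+\frac15g(x)$ sends $X$ onto $X$. It preserves norms by hypothesis, so $P(S_X)=S_X$. Put $d(x)=g(x)-x$ and $\delta=\sup_{x\in S_X}\|d(x)\|$. For $x\in S_X$ we have $P(x)-x=\frac15d(x)$, and hence
\begin{equation}\label{e:step}
\big\|d(P(x))-\tfrac45d(x)\big\|=\|g(P(x))-g(x)\|\le\tfrac15\delta .
\end{equation}
Given $x_0\in S_X$, choose $x_1,x_2,\ldots\in S_X$ with $P(x_{k+1})=x_k$, and $\omega\in S_{X^*}$ with $\omega(d(x_0))=\|d(x_0)\|$. By \eqref{e:step}, the non-negative numbers $\varepsilon_k=\delta-\omega(d(x_k))$ satisfy $\varepsilon_{k+1}\le\frac54\varepsilon_k$. Therefore
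\[
2\ge\omega(x_0-x_n)=\tfrac15\sum_{k=1}^n(\delta-\varepsilon_k)\ge\tfrac n5\big(\delta-(\tfrac54)^n\varepsilon_0\big).
\]
We can make $\varepsilon_0$ arbitrarily small by the choice of $x_0$. So $n\delta\le10$ for every $n$, and $\delta=0$.
\end{proof}

\section{Application to the Mazur--Ulam property}

From now on $\A$ is unital and $Y$ is a Banach space, regarded as a real space. We shall use (P3) in the following form.
\begin{enumerate}
\item[(P3$'$)] Let $p\in\M$ be a projection, $y\in\M$ and $\gamma\in\CC$ with $\|y\|\le|\gamma|$. If $\omega(y)=\gamma$ for all normal states $\omega$ with $\omega(p)=1$, then $y\in\gamma p+\M_0(p)$.
\end{enumerate}
Indeed, these states satisfy $\omega=\omega P_2(p)$ and separate the points of $\M_2(p)$, so that $P_2(p)y=\gamma p$.

\begin{proposition}\label{p:unitary}
Suppose that $\A\ne\CC$, and let $\Delta\colon S_\A\to S_Y$ be a surjective isometry. Let $e\in\M$ be a minimal tripotent, and let $\psi\in S_{Y^*}$ be equal to $1$ on $\Delta(F_e)$. Then $\psi(\Delta(u))=\re\varphi_e(u)$ for every unitary $u\in\A$.
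\end{proposition}

\begin{proof}
Passing to an isotope, we assume that $u=\one$. Put $\mu=\psi(\Delta(\one))$. By Corollary~\ref{c:face} and Lemma~\ref{l:faces}, $\psi=-1$ on $\Delta(-F_e)$. The pair $(-e,-\psi)$ thus satisfies the same hypothesis as $(e,\psi)$, and it suffices to prove that $\mu\le\re\varphi_e(\one)$.\smallskip

\emph{Step 1: a segment from $\one$ to $F_e$.} We find $\beta\in\TT\setminus\{1\}$ and $a\in\A$ with $0\le a\le\one$, with $0$ in the spectrum $\sigma(a)$, and with
\[
v:=\one+(\beta-1)a\in F_e .
\]
Take $\beta$ and $b$ as in the proof of Theorem~\ref{t:main}, and let $a=\eta(b)$, where $\eta(t)=\min\{\max\{t,0\},1\}$. Then $v\in F_e$ by Proposition~\ref{p:chord}, and we are done if $0\in\sigma(b)$. If not, the same proposition, with $f=\beta$ on $\sigma(b)$, gives $\varphi_e(\beta\one)=1$. By (P3), $\overline\beta e$ is then a minimal projection, and it differs from $\one$ because $\A\neq\CC$. By Lemma~\ref{l:lift} the JB-algebra $\A_{sa}\cap\M_0(e)$ is non-zero, so it contains a positive element $a'$ of norm one. In this case $a=\one-a'$ has the required properties.

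Let $p,q\in\M$ be the spectral projections of $a$ at $0$ and $1$, and let $r=p+q$. By (P3), $v\in e+\M_0(e)$. So the elements $L(v,v)^nv$ lie in $e+\M_0(e)$, and by the functional calculus of $a$ they tend weak$^*$ to $p+\beta q$. Hence $e\le p+\beta q$, and $e\in\M_2(p+\beta q)=\M_2(r)$.\smallskip

\emph{Step 2: comparison with a segment in $Y$.} Since $0\in\sigma(a)$, the segment $[v,\one]$ lies in $S_\A$. By Lemma~\ref{l:faces} we can define, for $0<s<\frac12$,
\[
x=(1-s)v+s\one,\qquad z=\Delta^{-1}\big((1-s)\Delta(v)+s\Delta(\one)\big).
\]
We claim that $z-x\in\M_0(r)$.

The sets $\Delta(F_{e'})$ are convex, so $z$ belongs to every $F_{e'}$ which contains $v$ and $\one$. By (P4) and the Krein--Milman theorem, $\omega(z)=1$ for all $\omega$ in the weak$^*$ closed face $\{\omega\in\B_{\A^*}:\omega(v)=\omega(\one)=1\}$. This face contains every normal state with $\omega(p)=1$, so (P3$'$) gives $z\in p+\M_0(p)$.

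Next, since $\Delta$ is an isometry,
\[
\|z-v\|\le s|\beta-1|,\qquad\|z-\one\|\le(1-s)|\beta-1|.
\]
A normal state with $\omega(q)=1$ has $\omega(v)=\beta$, and these two inequalities force $\omega(z-\one)=(1-s)(\beta-1)$. By (P3$'$), $z-\one\in(1-s)(\beta-1)q+\M_0(q)$.

The element $x=\one+(1-s)(\beta-1)a$ satisfies the same two relations as $z$. Hence $z-x\in\M_0(p)\cap\M_0(q)\subseteq\M_0(r)$, as claimed. Now $x\in\M_2(r)\oplus\M_0(r)$ and $e\in\M_2(r)$, so $z+e=P_2(r)(x+e)+P_0(r)z$. By (P1),
\begin{equation}\label{e:upper}
\|z+e\|\le\max\{\|x+e\|,1\}\le\max\{1-s+\|e+s\one\|,\,1\}.
\end{equation}

\emph{Step 3: differentiation.} For every $y\in F_e$,
\[
\|z+y\|=\|\Delta(z)-\Delta(-y)\|\ge\psi(\Delta(z))+1=2-s+s\mu>1.
\]
By the Hahn--Banach theorem, some $\omega\in S_{\A^*}$ satisfies $\re\omega\ge2-s+s\mu$ on the convex set $z+F_e$. By Corollary~\ref{c:face} the same inequality holds at $z+e$. Comparing with \eqref{e:upper}, we obtain
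\[
1+s\mu\le\|e+s\one\|\qquad(0<s<\tfrac12).
\]
By (P2), $\varphi_e$ is the only norm-one functional on $\M$ with value $1$ at $e$. So the norm of $\M$ has G\^ateaux derivative $\re\varphi_e$ at $e$. Letting $s\to0$ gives $\mu\le\re\varphi_e(\one)$.
\end{proof}

It remains to pass from the unitaries to the whole sphere.

\begin{theorem}\label{t:mup}
Let $\A$ be a unital JB$^*$-algebra and $Y$ a Banach space. Then every surjective isometry $\Delta\colon S_\A\to S_Y$ is the restriction of a real linear isometry of $\A$ onto $Y$.
\end{theorem}

\begin{proof}
Suppose first that $\A\ne\CC$. For each minimal tripotent $e\in\M$, the set $\Delta(F_e)$ is a maximal convex subset of $S_Y$. By separation there is $\psi_e\in S_{Y^*}$ with
\[
\Delta(F_e)=\{y\in S_Y:\psi_e(y)=1\}.
\]
The sets $F_e$ cover $S_\A$, so the families $(\re\varphi_e)$ and $(\psi_e)$ are norming for $\A$ and $Y$. For unitaries $u_j\in\A$ and real numbers $t_j$, Proposition~\ref{p:unitary} therefore gives
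\[
\Big\|\sum_{j=1}^nt_j\Delta(u_j)\Big\|=\sup_e\sum_{j=1}^nt_j\re\varphi_e(u_j)=\Big\|\sum_{j=1}^nt_ju_j\Big\|.
\]
The unitaries span $\A$ over $\RR$: they are stable under multiplication by $i$, and a self-adjoint contraction $a$ is the mean of the unitaries $a\pm i(\one-a^2)^{1/2}$. Hence there is a real linear isometry $T\colon\A\to Y$ which agrees with $\Delta$ on the unitaries, and $\psi_eT=\re\varphi_e$ for all $e$.

The isometry $g=\Delta^{-1}T\colon S_\A\to S_\A$ thus maps each $F_e$ into itself. So $\|x+g(x)\|=2$ for all $x\in S_\A$, and $g$ is the identity by Lemma~\ref{l:rigid}. This means that $T$ extends $\Delta$. Its range contains $S_Y$, so $T$ is surjective.\smallskip

Finally, let $\A=\CC$ (compare \cite[Proposition 4.15]{BCFP}). The maximal convex subsets of $\TT$ are its points, so $\Delta$ is odd by Lemma~\ref{l:faces}. Hence $\|y+y'\|^2+\|y-y'\|^2=4$ for all $y,y'\in S_Y$. By a theorem of M.M. Day \cite[Theorem 2.1]{Day}, a normed space with this property is an inner product space. The isometry $\Delta$ then preserves real inner products, so it is the restriction of the real linear isometry $s+it\mapsto s\Delta(1)+t\Delta(i)$, which is onto as before.
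\end{proof}

\end{document}
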